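\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Jc}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Optimal density estimation on an unknown manifold\\ for all regularities of the density and of the support}
\author{Claude}
\date{Autonomous unpublished manuscript}

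\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rate, under the $\gamma$-H\"older Integral Probability Metric (IPM), for estimating a measure with an $s$-regular density on an unknown $(\beta+1)$-regular manifold of dimension $d$. The three indices are arbitrary positive numbers, whereas the known rates require $s\le\beta$. Beyond that range two new regimes appear. In particular, the benefit of a smooth density stops at the level $s_\star=2\beta d(d+4\beta)/(d^2-4\beta d-16\beta^2)$ if $\beta<(\sqrt5-1)d/8$, and there is no such level otherwise. One estimator, which always belongs to the model, is optimal up to a constant for all $\gamma\ne d/2$ at once. At $\gamma=d/2$ it is optimal for odd $d$, and optimal within one logarithm for even $d$. A finitely supported variant has the same risk and runs in polynomial time.
\end{abstract}

\tableofcontents

\section{Introduction}

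\subsection{From one regularity to two}

A distribution carried by a submanifold has two regularities: that of its support, say $\beta+1$, and that of its density, say $s$. St\'ephanovitch \cite{Ste} treats the case $s=\beta>1$, $d\ge2$. With high probability his estimator has a smooth density on a smooth manifold, and it is minimax up to a power of $\log n$ for all H\"older IPMs of index $\gamma\ge1$.

The other known minimax rates for these losses also assume $s\le\beta$, for a structural reason. Read in a chart, the density is multiplied by an area factor that has only $\beta$ derivatives, so any further smoothness seems to be lost. Yet the simplest example, the uniform measure, has $s=\infty$.

We remove this restriction. For all $d\ge1$ and $s,\beta>0$, we obtain:
\begin{itemize}
\item[(i)] an estimator that always satisfies the same assumptions as the target, with the same constants;
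\item[(ii)] risk bounds for this estimator for all $\gamma>0$ simultaneously, without logarithm when $\gamma\neq d/2$;
\item[(iii)] matching lower bounds, including two new ones that already hold for uniform measures;
\item[(iv)] a finitely supported variant with the same risk, computable in time polynomial in $n$.
\end{itemize}

Both the estimator and the main lower bound come from one observation. Small wrinkles of the manifold create area, and at a larger scale this area looks like a variation of the density. The estimator measures it using pairs of observations that are unusually close to each other. The lower bound shows that, in the range where this effect determines the rate, nothing does better than pairs.

\subsection{Related works}

\subsubsection{Minimax estimation on unknown manifolds}
We state the earlier results in our notation.
\begin{itemize}
\item Divol \cite{Div} combines the local polynomials of Aamari and Levrard \cite{AL} with a kernel estimator. For integer $\beta$, $s\le\beta$ and $d\ge3$, he obtains the exact Wasserstein rate $n^{-(s+1)/(2s+d)}$. He also estimates the uniform measure at the Wasserstein rate $(\log n/n)^{(\beta+1)/d}$. Our use of polynomial patches comes from these two papers.
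\item Tang and Yang \cite{TY} find the rate $n^{-1/2}\vee n^{-(s+\gamma)/(2s+d)}\vee n^{-\gamma(\beta+1)/d}$, up to logarithms, for $s\le\beta$ and each fixed $\gamma>0$. They study conditional distributions in \cite{TY2}. We borrow their idea of replacing the empirical mean in an adversarial loss by a corrected estimate that treats coarse and fine scales differently.
\item St\'ephanovitch \cite{Ste} attains this rate, again up to logarithms, for all $\gamma\ge1$ with one estimator supported on a smooth manifold. His main theorem is the result that we extend.
\item Score-based models nearly attain the Wasserstein rate on manifolds that are smoother than the density \cite{ADR,Fu}. For pointwise density estimation, the upper bound of Berenfeld and Hoffmann \cite{BH} depends only on $s\wedge\beta$.
\end{itemize}

\subsubsection{Second order corrections}
Correcting a plug-in estimator with a $U$-statistic is a classical method for nonlinear functionals \cite{BR,Rob}, and our kernel is a twicing kernel \cite{NHR}. Close pairs of design points govern variance estimation in random design regression \cite{Shen}. There, as here, the lower bound uses two priors that isolated points can hardly distinguish. Our observations have no noise, so a close pair reveals a derivative of the manifold. The lower bound therefore needs a further ingredient: a random multiscale surface that hides this derivative.

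\section{Setting and main result}

\subsection{H\"older spaces, IPMs and notations}
For $\alpha>0$, let $k=\lceil\alpha\rceil-1$. The norm $\|\varphi\|_\alpha$ is the sum of the sup norms of the derivatives of order at most $k$ and of the $(\alpha-k)$-H\"older seminorms of the derivatives of order $k$. Its ball of radius $K$ is $\Hc^\alpha_K$. We write $\mu(\varphi)=\int\varphi\,d\mu$ and
\[
d_\gamma(\mu,\nu)=\sup_{\varphi\in\Hc^\gamma_1(\R^p,\R)}|\mu(\varphi)-\nu(\varphi)|.
\]
The volume measure of a submanifold $\M$ is $\lambda_\M$. The constants $c,C$, and those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on the parameters $d,p,\beta,s,K$ below, and on $\gamma$ when it is involved. We may and do assume that $n$ exceeds such a constant.

An \emph{$\ell$-bump} is a $C^\infty$ function $\psi$ supported in a ball of radius $C\ell$, with $\|\nabla^k\psi\|_\infty\le C_k\ell^{-k}$ for all $k$. An \emph{$\ell$-family} is a family of $\ell$-bumps whose balls have bounded overlap. We fix a smooth $\chi\ge0$, supported in $[-1,1]^p$, with $\sum_{z\in\mathbb Z^p}\chi(\cdot-z)=1$, and we set $\chi_{j,z}(x)=\chi(2^jx-z)$.

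\subsection{Assumptions}
Let $1\le d<p$ be integers, and let $\beta,s>0$ and $K>1$.

\begin{definition}[Manifold condition]\label{def:man}
A compact set $\M\subset\overline B(0,K)\subset\R^p$ satisfies the $(\beta+1,K)$-manifold condition if the following holds. For each $x\in\M$ there are an orthogonal matrix $O_x$ and $g_x\in\Hc^{\beta+1}_K(\R^d,\R^{p-d})$, with $g_x(0)=0$ and $\nabla g_x(0)=0$, such that $\M$ coincides in $B(x,1/K)$ with the image of $\Gamma_x(u)=x+O_x(u,g_x(u))$.
\end{definition}

In this case $\lambda_\M(B(x,\ell))\asymp\ell^d$ for $x\in\M$ and $\ell\le1$. Hence the $C\ell$-neighbourhood of $\M$ meets $O(\ell^{-d})$ cubes of a grid of side $\ell$.

\begin{assumption}[Statistical model]\label{ass}
The target is a probability measure $\mu^\star=f\lambda_\M$, where $\M$ satisfies the $(\beta+1,K)$-manifold condition, $f\in\Hc^s_K(\R^p,\R)$, and $f\ge1/K$ on $\M$.
\end{assumption}

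We call $\Pc_{\beta,s}$ the set of these measures. If $s\le\beta+1$, a function that is $s$-regular in the charts of $\M$ extends to $\R^p$ by a partition of unity. Up to the value of $K$, the class $\Pc_{\beta,\beta}$ is therefore the model of \cite{Ste}. Asking for an extension to $\R^p$ gives the model a meaning for every $s$.

\subsection{Main result}
Define the saturation level and the effective regularity by
\[
s_\star=\begin{cases}\dfrac{2\beta d(d+4\beta)}{d^2-4\beta d-16\beta^2}&\text{if }\beta<\dfrac{\sqrt5-1}{8}\,d,\\[2mm]+\infty&\text{otherwise,}\end{cases}
\qquad\qquad \bar s=s\wedge s_\star,
\]
and let
\begin{equation}\label{eq:rate}
R_n(\gamma)=n^{-\frac12}\ \vee\ n^{-\frac{\bar s+\gamma}{2\bar s+d}}\ \vee\ n^{-\frac{\gamma+\beta(\gamma\wedge1)}{d}}.
\end{equation}
Set $\overline R_n(\gamma)=R_n(\gamma)$ for $\gamma\ne d/2$, and $\overline R_n(d/2)=n^{-1/2}\log n$.

\begin{theorem}\label{thm:main}
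Let $1\le d<p$ and $\beta,s>0$, and let $K\ge K_0(d,p,\beta,s)$.
\begin{itemize}
\item[(a)] There is an estimator $\hat\mu$, based on $n$ i.i.d.\ observations and taking its values in $\Pc_{\beta,s}$, such that for every $\gamma>0$
\[
\sup_{\mu^\star\in\Pc_{\beta,s}}\E\,d_\gamma(\hat\mu,\mu^\star)\le C\,\overline R_n(\gamma).
\]
\item[(b)] For every $\gamma>0$ and every estimator $\hat\nu$,
\[
\sup_{\mu^\star\in\Pc_{\beta,s}}\E\,d_\gamma(\hat\nu,\mu^\star)\ge c\,R_n(\gamma).
\]
If $d$ is odd, this holds with $\overline R_n$ in place of $R_n$.
\item[(c)] The bound in (a) is also attained, for all $\gamma>0$ at once, by a finitely supported probability measure that is computable in time $n^C$.
\end{itemize}
\end{theorem}

Note that $s_\star>2\beta$. For $s=\beta$, part (a) thus gives the conclusions of \cite{Ste} for all $\beta,\gamma>0$, with no logarithm in the regularity of the estimator, and none in the risk when $\gamma\ne d/2$. For $s\le\beta$, \eqref{eq:rate} is the rate of \cite{TY}.

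For $s>\beta$ the formula of \cite{TY} fails in two ways. First, when $\gamma>1$ the unknown support costs $n^{-(\beta+\gamma)/d}$ rather than $n^{-\gamma(\beta+1)/d}$. A term of this form occurs in their upper bound, where it is negligible. Second, $s$ must be replaced by $s\wedge s_\star$.

For example, take $d=16$, $\beta=2$ and $\gamma=6$, so that $s_\star=24$. The earlier results give the upper bound $n^{-2/5}$, up to logarithms, for every $s\ge2$. The true exponent is $(s+6)/(2s+16)$ for $s\le24$, and it then stays equal to $15/32$, even for uniform measures. Saturation also occurs at low regularity: if $d=4$ and $\beta=1/4$, then $s_\star=10/11$.

It is natural to ask whether the theorem holds without the lower bound on $f$. It does not.

\begin{proposition}\label{prop:vanish}
If the condition $f\ge1/K$ is replaced by $f\ge0$ on $\M$, then for all $s,\gamma>0$ and $K\ge K_0$ the minimax risk is at least $c\,n^{-(\beta+1+\gamma)/(\beta+1+d)}$.
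\end{proposition}

The proof is in Section~\ref{sec:easy}. For $d=8$, $\beta=3$, $\gamma=1$ and $s>14$, this bound is $n^{-5/12}$, which exceeds $R_n(1)$ by a power of $n$.

Three limitations remain. When $d$ is even and $\gamma=d/2$, our two bounds differ by a factor $\log n$. The parameters $d,\beta,s,K$ are known, as in \cite{Ste}. Finally, we do not obtain membership in the model and polynomial time with the same estimator.

\section{Construction of the estimator}
We first fit polynomial patches to the data (Section~\ref{sec:patch}) and correct their volume (Section~\ref{sec:vol}). We then estimate local moments of $\mu^\star$ at all scales (Section~\ref{sec:mom}), and match them adversarially (Section~\ref{sec:adv}).

Changing $n$ by a constant factor, we suppose that we have three independent samples $(X_i)$, $(X_i')$, $(X_i'')$ of size $n$. Choose integers $j_0<J$ and set
\[
\eps=2^{-J}\asymp n^{-1/d},\qquad h=2^{-j_0}\asymp n^{-1/(2\bar s+d)},\qquad \eta=\eps^\beta,\qquad a=h^{\bar s},\qquad\kappa=\frac{2\beta}{d+4\beta}.
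\]
Let $t=4\beta/d$. Then $s_\star$ is finite exactly when $t(1+t)<1$, and in that case $2s_\star/(2s_\star+d)=t(1+t)$. We have $(h/\eps)^d\asymp a^{-2}\asymp n^{2\bar s/(2\bar s+d)}$, and this exponent is at most $1\wedge t(1+t)\le2t$. Since $\eta^4\asymp n^{-t}$ and $\frac12-\kappa=\frac1{2(1+t)}$, it follows that
\begin{equation}\label{eq:scales}
(nh^d)^{-1/2}\asymp a,\qquad \eta^4\lesssim a,\qquad \eta^2(h/\eps)^{-\kappa d}\lesssim a.
\end{equation}

\subsection{Local description of the support}\label{sec:patch}
A \emph{patch} is a map $G(v)=y+O(v,P(v))$ on $\R^d$. Here $|y|\le K+1$, the matrix $O$ is orthogonal, and $P$ is a polynomial map of degree at most $\lceil\beta\rceil$, with coefficients bounded by $K$, $P(0)=0$ and $\nabla P(0)=0$. We only use patches from a fixed $\eps^{\beta+1}$-net of this parameter set, of cardinality at most $n^C$.

By the implicit function theorem, every $x\in B(y,c)$ has a unique nearest point $G(v(x))$ on the patch. The maps $v(x)$ and $\mathbf n(x)=x-G(v(x))$ have uniformly bounded derivatives of each order, and $|v(x)|\le2|x-y|$.

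Let $A=4\sqrt p$, $\bar\eps=\eps\log^2n$ and $\chi_z=\chi_{J,z}$. A patch is \emph{admissible} for $z\in\mathbb Z^p$ if $|y-\eps z|\le A\eps/2$, the ball $B(y,3\bar\eps)$ contains some $X_i$, and
\begin{equation}\label{eq:adm}
|\mathbf n(X_i)|\le C_0(\eps+|X_i-y|)^{\beta+1}\qquad\text{for all }X_i\in B(y,10\bar\eps),
\end{equation}
where $C_0$ is a large constant. We call $z$ \emph{active} if it has an admissible patch. We then let $G_z$ be the first one, with its associated $y_z,v_z,\mathbf n_z$. Put $B_z=B(y_z,10A\eps)$ and $U=B(0,20A\eps)\subset\R^d$.

\begin{proposition}\label{prop:patch}
There are an event $\Omega$ with $\Pp(\Omega^c)\lesssim1/n$ and random variables $\eta_z$ with $\E[\eta_z^8\one_\Omega]\lesssim\eta^8$, depending only on the first sample, such that the following holds on $\Omega$.
\begin{itemize}
\item[(i)] If $\supp\chi_z$ meets $\M$, then $z$ is active. If $z$ is active, then $\dist(\eps z,\M)\le A\eps$.
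\item[(ii)] For each active $z$ there is $\zeta_z\in\Hc^{\beta+1}_C(U,\R^p)$ such that $\M\cap B_z\subset(G_z+\zeta_z)(U)\subset\M$, the map $v_z\circ(G_z+\zeta_z)$ is the identity of $U$, and
\[
\|\eps^{-1}\zeta_z(\eps\,\cdot)\|_{\beta+1}\le\eta_z\lesssim\eta(\log n)^{2\beta+2}\qquad\text{on }B(0,20A).
\]
\end{itemize}
\end{proposition}

The proof is in Section~\ref{sec:pfpatch}. The accuracy $\eta_z$ depends only on the sample near $\eps z$, and it is of order $\eta$ on average. This is why no logarithm is lost.

\subsection{Correcting the volume with close pairs}\label{sec:vol}
Let $L=\lceil d+\bar s+2\beta+2\rceil$. Fix a smooth even kernel $\mathsf k$ on $\R^d$, supported in $B(0,1/2)$, with integral one and vanishing moments of orders $1,\dots,L$. Put $\Phi=2\mathsf k-\mathsf k*\mathsf k$, which has the same moments up to order $L$, and $\Phi_r=r^{-d}\Phi(\cdot/r)$.

Let $z$ be active, $\rho\in(0,1]$ and $r=\rho\eps$. For $x,x'\in B_z$ write $v=v_z(x)$ and $v'=v_z(x')$, and set
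\[
H_0(v)=\nabla G_z(v)^\top\nabla G_z(v),\qquad H(x)=H_0(v)-2\big(\langle\mathbf n_z(x),\partial_i\partial_jG_z(v)\rangle\big)_{i,j},\qquad D(x)=\det H(x)^{-1/2}.
\]
Both matrices are $I+O(\eps)$. For an $\eps$-bump $\varphi$ supported in $\supp\chi_z$, let $\bar\varphi=(\varphi\circ G_z)\sqrt{\det H_0}$, which is supported in $B(0,A\eps)$. Define
\begin{align*}
T^0_z\varphi&=\int\bar\varphi(v)\,dv,\qquad\qquad T^1_z\varphi(x)=\varphi(x)-\bar\varphi(v)D(x),\\
T^2_z\varphi(x,x')&=\tfrac14\,\bar\varphi(v)D(x)D(x')\,\tr\!\big(H(x)^{-1}\nabla^2\Phi_r(v'-v)\big)\,|\mathbf n_z(x')-\mathbf n_z(x)|^2.
\end{align*}
The last two functions are set to zero outside $B_z$ and $B_z^2$. All three are computed from the patch alone.

\begin{proposition}\label{prop:vol}
On $\Omega$,
\[
\Big|\lambda_\M(\varphi)-T_z^0\varphi-\lambda_\M(T^1_z\varphi)-\lambda_\M^{\otimes2}(T^2_z\varphi)\Big|\lesssim\eps^d\big(\eta_z^2\rho^{2\beta}+\eta_z^4\big).
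\]
Moreover, $|T^1_z\varphi(x)|\lesssim\eta_z$ and $|T^2_z\varphi(x,x')|\lesssim\eta_z^2r^{-d}\one_{\{|x-x'|\le2r\}}$ for $x,x'\in\M$.
\end{proposition}

The proof is in Section~\ref{sec:pfvol}. We project orthogonally on the patch because the area then has no linear or cubic term in the slope of $\M$ relative to the patch.

\subsection{Multiscale estimation of the moments}\label{sec:mom}
Let $\Psi$ be an $\ell$-family, with $\ell\in[\eps,1]$. Its elements may depend on the first sample, but their balls are deterministic. We define estimates $\hat m(\psi)$ of $\mu^\star(\psi)$. If $\ell\ge h$, we take the empirical means $n^{-1}\sum_i\psi(X_i'')$.

If $\ell<h$, put $N=(\ell/\eps)^d$ and $\rho=N^{-1/(d+4\beta)}$. Let $\Psi'$ consist of those $\psi$ whose support meets $B_z$ for some active $z$, and set $\hat m(\psi)=0$ for the others. Given a cube $Q$ of the grid of side $h$ and monomials $\pi_0,\pi_1,\pi_2$ on $\R^p$ of degree at most $L$, we form three vectors of $\R^{\Psi'}$. Their coordinate at $\psi$ is zero unless the ball of $\psi$ is centred in $Q$, in which case it is, respectively,
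\begin{equation}\label{eq:features}
\begin{gathered}
\sum_zT^0_z\varphi_z,\qquad\qquad\frac1n\sum_i\pi_1(X_i')\sum_zT^1_z\varphi_z(X_i'),\\
\frac1{n(n-1)}\sum_{i\ne k}\pi_1(X_i')\pi_2(X_k')\sum_zT^2_z\varphi_z(X_i',X_k').
\end{gathered}
\end{equation}
Here $\varphi_z=\chi_z\psi\pi_0$, and $z$ runs over the active indices. Let $\mathcal V$ be the span of all these vectors. We define $(\hat m(\psi))_{\psi\in\Psi'}$ as the orthogonal projection on $\mathcal V$ of the vector $(n^{-1}\sum_i\psi(X_i''))_{\psi\in\Psi'}$.

The monomial $\pi_0$ stands for $f$, and $\pi_1,\pi_2$ stand for $1/f$. We never estimate $f$ itself, whose Taylor coefficients need not be identifiable from its values on $\M$.

\begin{proposition}\label{prop:mom}
We have $\E\big[\one_\Omega\sum_{\psi\in\Psi}|\hat m(\psi)-\mu^\star(\psi)|\big]\lesssim e(\ell)$, where
\[
e(\ell)=\begin{cases}(n\ell^d)^{-1/2}&\text{if }\ell\ge h,\\ a+\eta(\eps/\ell)^{d/2}+\eta^2(\eps/\ell)^{\kappa d}&\text{if }\ell<h.\end{cases}
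\]
\end{proposition}

The proof is in Section~\ref{sec:pfmom}. We apply this result to two kinds of families.

\paragraph{Scales above $\eps$.} For $0\le j\le J$, let $\Psi_j$ consist of the functions $\chi_{j,z}(x)\chi_{j-1,z'}(x)(2^jx-z)^\iota$, with $|\iota|\le d$, whose support meets $\overline B(0,K)$. The second factor is omitted when $j=0$. This is a $2^{-j}$-family.

\paragraph{Scales below $\eps$.} Let $\omega_1\ge0$ be a smooth function on $\R^d$, equal to $1$ on $B(0,A)$ and supported in $B(0,2A)$. Let $\omega_2$ be a smooth function on $\R^p$, equal to $1$ on $B(0,3A)$ and supported in $B(0,4A)$. For $z$ active and $|\iota|\le L$, the functions
\[
\psi_{z,\iota}(x)=\omega_2\big((x-y_z)/\eps\big)\,\omega_1\big(v_z(x)/\eps\big)\,\big(v_z(x)/\eps\big)^\iota
\]
form an $\eps$-family. Let $\hat q_z$ be the unique polynomial of degree at most $L$ such that $\int\omega_1(v/\eps)(v/\eps)^\iota\hat q_z(v)\,dv=\hat m(\psi_{z,\iota})$ for all $|\iota|\le L$. Define a signed measure and a class of discriminators by
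\[
\tilde\mu(\varphi)=\sum_{z\text{ active}}\int(\chi_z\varphi)(G_z(v))\,\hat q_z(v)\,dv,\qquad
\mathcal D=\Big\{\varphi:\ \|\varphi\|_\infty\le\frac1{a+\eta},\ \operatorname{Lip}(\varphi)\le\frac1{\eps\eta}\Big\}.
\]

\begin{proposition}\label{prop:fine}
We have $\E\big[\one_\Omega\sup_{\varphi\in\mathcal D}|\tilde\mu(\varphi)-\mu^\star(\varphi)|\big]\lesssim1$.
\end{proposition}

The proof is in Section~\ref{sec:pffine}.

\subsection{The adversarial estimator}\label{sec:adv}
Let $b_j=J\wedge(1+\min\{j,|j-j_0|,J-j\})^2$, so that $\sum_{j=0}^J1/b_j\lesssim1$. For a probability measure $\nu$ on $\overline B(0,K)$, define the loss
\begin{equation}\label{eq:loss}
\Delta(\nu)=\sum_{j=0}^J\frac1{b_j\,e(2^{-j})}\sum_{\psi\in\Psi_j}|\nu(\psi)-\hat m(\psi)|+\sup_{\varphi\in\mathcal D}|\nu(\varphi)-\tilde\mu(\varphi)|.
\end{equation}
It does not involve $\gamma$, and it is $n^C$-Lipschitz for the Wasserstein distance $W_1$. Fix a $W_1$-dense sequence in $\Pc_{\beta,s}$. The estimator $\hat\mu$ is the first term of this sequence with $\Delta(\hat\mu)<\inf_{\Pc_{\beta,s}}\Delta+1$. It is measurable and satisfies Assumption~\ref{ass}. In particular, it is a generative model: a finite mixture of $d$-dimensional densities pushed forward by $(\beta+1)$-regular charts.

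\section{Proof of the minimax optimality}

\subsection{Upper bounds}
The single loss \eqref{eq:loss} controls all the H\"older IPMs.

\begin{proposition}\label{prop:compare}
For every probability measure $\nu$ on $\overline B(0,K)$ and every $\gamma>0$,
\[
d_\gamma(\nu,\mu^\star)\lesssim\overline R_n(\gamma)\,\big(1+\Delta(\nu)+\Delta(\mu^\star)\big).
\]
\end{proposition}

The proof, which is deterministic, is in Section~\ref{sec:pfcompare}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Propositions~\ref{prop:mom} and~\ref{prop:fine} give $\E[\one_\Omega\Delta(\mu^\star)]\lesssim1$, and $\Delta(\hat\mu)\le\Delta(\mu^\star)+1$ by construction. We apply Proposition~\ref{prop:compare} on $\Omega$, and use $d_\gamma\le2$ on $\Omega^c$.
\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{prop:easy}
Let $K\ge K_0$ and $\gamma>0$. The minimax risk for $d_\gamma$ is at least
\begin{itemize}
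\item[(i)] $c\,(n^{-1/2}\vee n^{-(s+\gamma)/(2s+d)})$ over $\Pc_{\beta,s}$, and $c\,n^{-1/2}\log n$ if $\gamma=d/2$ with $d$ odd;
\item[(ii)] $c\,n^{-(\gamma+\beta(\gamma\wedge1))/d}$ over the uniform measures in $\Pc_{\beta,s}$.
\end{itemize}
\end{proposition}

\begin{theorem}[Saturation]\label{thm:sat}
Let $K\ge K_0$, $\gamma>0$ and $s_\star<\infty$. The minimax risk for $d_\gamma$ over the uniform measures in $\Pc_{\beta,s}$ is at least $c\,n^{-(s_\star+\gamma)/(2s_\star+d)}$.
\end{theorem}

The proofs are in Sections~\ref{sec:easy} and~\ref{sec:sat}. Together, these two statements give Theorem~\ref{thm:main}(b).

\section{Computation}
We now prove Theorem~\ref{thm:main}(c). The exponent $C$ depends on $p$, and we make no claim of practical efficiency. Let $B$ be a large constant.

The patches are found by exhaustive search among $n^C$ candidates, for each of $n^C$ indices $z$. The maps $v_z$ are computed to accuracy $n^{-B}$ by the contraction iteration of the implicit function theorem. Testing \eqref{eq:adm} to this accuracy only changes $C_0$ in the analysis. The vectors \eqref{eq:features} involve $n^C$ sums and $d$-dimensional integrals of $n^C$-Lipschitz functions, so rational approximations to accuracy $n^{-B}$ are obtained in polynomial time. We project on the span of these approximations. The proof of Proposition~\ref{prop:mom} uses only the dimension of $\mathcal V$ and one combination of its generators with bounded coefficients, so its conclusion is unchanged. The polynomials $\hat q_z$ are obtained by solving a fixed linear system.

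Next, replace $\tilde\mu$ by a quadrature with polynomially many nodes, which changes $\Delta$ by at most $1$. Restrict $\nu$ to the probability measures on an $n^{-B}$-net of $\overline B(0,K)$. As $\Delta$ is $n^C$-Lipschitz, one of them has loss at most $\Delta(\mu^\star)+1$. A bounded Lipschitz function on a finite set extends to $\R^p$ with the same two bounds. The supremum in \eqref{eq:loss} is therefore a linear program, and after dualizing it the whole minimization is one linear program of polynomial size. Its solution $\check\mu$ satisfies $\Delta(\check\mu)\le\Delta(\mu^\star)+C$, and the proof of part (a) applies. \qed

\appendix

\section{Properties of the estimator}

\subsection{A technical lemma}
\begin{lemma}\label{lem:kernel}
Let $\zeta\in\Hc_1^{\beta+1}(B(0,20A),\R^p)$ and $\rho\in(0,1]$. For $v\in B(0,A)$, put
\[
E(v)=\int\nabla^2\Phi_\rho(w)\,|\zeta(v+w)-\zeta(v)|^2dw-2\nabla\zeta(v)^\top\nabla\zeta(v).
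\]
Then $|E(v)|\lesssim\rho^\beta$. Moreover, $|\int\psi E|\lesssim\rho^{2\beta}$ for every $1$-bump $\psi$ supported in $B(0,A)$.
\end{lemma}

\begin{proof}
Write $\zeta(v+w)-\zeta(v)=T(w)+O(|w|^{\beta+1})$, where $T$ is a polynomial of degree at most $\lceil\beta\rceil$ with $T(0)=0$. The squared norm is $|T(w)|^2+O(|w|^{\beta+2})$. Integration by parts and the moment conditions give $\int\nabla^2\Phi_\rho|T|^2=\nabla^2|T|^2(0)=2\nabla\zeta^\top\nabla\zeta(v)$. The remainder contributes $O(\rho^\beta)$.

For the second bound, multiply $\zeta$ by a cutoff equal to $1$ on $B(0,A+2)$, so that it has compact support. Let $S(w)=\int\psi(v)|\zeta(v+w)-\zeta(v)|^2dv$. Up to an additive constant, $S=S_1-2S_2$, with
\[
S_1(w)=\int\psi(v-w)|\zeta(v)|^2dv,\qquad S_2(w)=\int\langle\psi(v)\zeta(v),\zeta(v+w)\rangle\,dv.
\]
The function $S_1$ has bounded derivatives of each order. The function $S_2$ is $C^2$, with
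\[
\partial_i\partial_jS_2(w)=-\int\langle F_1(v),F_2(v+w)\rangle\,dv,\qquad F_1=\partial_i(\psi\zeta),\quad F_2=\partial_j\zeta.
\]
Since $S(w)=\int\psi|\nabla\zeta\,w|^2+o(|w|^2)$, we get $\int\psi E=\int\Phi_\rho\nabla^2S-\nabla^2S(0)$. The contribution of $S_1$ to this difference is $O(\rho^L)$. As $\Phi=2\mathsf k-\mathsf k*\mathsf k$ with $\mathsf k$ even,
\[
\int\Phi_\rho\,\partial_i\partial_jS_2-\partial_i\partial_jS_2(0)=\int\langle F_1-\mathsf k_\rho*F_1,\ F_2-\mathsf k_\rho*F_2\rangle.
\]
Both $F_1$ and $F_2$ belong to $\Hc^\beta_C$ and have bounded support, so this is $O(\rho^{2\beta})$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:patch}}\label{sec:pfpatch}
Only the $n^C$ indices with $|\eps z|\le K+2$ can be active. For each of them, let $x_z$ be a point of $\M$ nearest to $\eps z$. By equivalence of norms, there is $c_0>0$ such that every polynomial of degree at most $\lceil\beta\rceil$ is bounded on the unit ball by twice its supremum on any $c_0$-dense subset.

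Let $\sigma_z$ be the smallest $\sigma\in\{\eps,2\eps,4\eps,\dots\}$ such that the set of $u\in B(0,\sigma)$ for which $\Gamma_{x_z}(u)$ is one of the $X_i$ is $c_0\sigma$-dense in $B(0,\sigma)$. For $\sigma\le\bar\eps$, this ball is a union of $O(1)$ sets of diameter at most $c_0\sigma$ whose images have $\mu^\star$-mass at least $c\sigma^d$. Hence, for these dyadic values,
\[
\Pp(\sigma_z>\sigma)\le C\exp\big(-c(\sigma/\eps)^d\big).
\]
Let $\Omega=\{\max_z\sigma_z\le\bar\eps\}$ and $\eta_z=C\sigma_z^{\beta+1}/\eps$. The bounds on $\Pp(\Omega^c)$ and on $\eta_z$ follow. From now on we work on $\Omega$.

Suppose that $\supp\chi_z$ meets $\M$. Then $|x_z-\eps z|\le A\eps/4$, and some $X_i$ lies within $2\bar\eps$ of $x_z$. By Taylor's formula, an element of the net nearest to the Taylor expansion of $\Gamma_{x_z}$ satisfies \eqref{eq:adm} if $C_0$ is large. So $z$ is active.

Conversely, let $G$ be admissible for $z$, and put $\delta=|x_z-y|$. As $B(y,3\bar\eps)$ meets $\M$, we have $\delta\le4\bar\eps$. On $B(0,40\bar\eps)$ consider $F=\mathbf n\circ\Gamma_{x_z}$ and $V=v\circ\Gamma_{x_z}$, which both lie in $\Hc^{\beta+1}_C$. By \eqref{eq:adm}, the Taylor polynomial of $F$ at $0$ is $O((\sigma_z+\delta)^{\beta+1})$ on a $c_0\sigma_z$-dense subset of $B(0,\sigma_z)$. The same bound thus holds on $B(0,\eps)$. Adding the Taylor remainder, we obtain for $1\le b\le40\bar\eps/\eps$
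\begin{equation}\label{eq:F}
\|\eps^{-1}F(\eps\,\cdot)\|_{\beta+1}\lesssim b^{\beta+1}\eps^{-1}(\sigma_z+\delta)^{\beta+1}\qquad\text{on }B(0,b).
\end{equation}
In particular $F=o(\eps)$ and $\nabla F=o(1)$ on $B(0,40\bar\eps)$, uniformly.

Differentiating $G\circ V=\Gamma_{x_z}-F$ now shows that $\nabla V$ is within $o(1)$ of a fixed orthogonal matrix. So $V$ is a diffeomorphism onto a set containing $B(V(0),20\bar\eps)$. This ball contains $U$, because $|V(0)|\le8\bar\eps$. Define $\zeta_z=F\circ V^{-1}$ on $U$. Then $\zeta_z\in\Hc_C^{\beta+1}$, and $G+\zeta_z=\Gamma_{x_z}\circ V^{-1}$ takes its values in $\M$ and is a right inverse of $v$.

The point $y+\zeta_z(0)$ lies in $\M$, so $\dist(\eps z,\M)\le A\eps$ and $\delta\lesssim\eps$. Consequently $V^{-1}(U)\subset B(0,C\eps)$. The map $\eps^{-1}V^{-1}(\eps\,\cdot)$ lies in $\Hc^{\beta+1}_C$, so \eqref{eq:F} with $b=C$ gives the bound in (ii). Finally, each $x\in\M\cap B_z$ equals $\Gamma_{x_z}(u)$ with $|u|\lesssim\eps$, and $V(u)=v(x)\in U$. Hence $x\in(G+\zeta_z)(U)$. \qed

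\subsection{Proof of Proposition~\ref{prop:vol}}\label{sec:pfvol}
Drop the index $z$ from $G$ and $\zeta$, and parametrize $\M$ by $x=G(v)+\zeta(v)$. Then $\mathbf n(x)=\zeta(v)$, $|\zeta|\lesssim\eps\eta_z$ and $|\nabla\zeta|\lesssim\eta_z$. This gives $\varphi(x)-\varphi(G(v))=O(\eta_z)$, $H-H_0=O(\eta_z)$ and $|\zeta(v')-\zeta(v)|\lesssim\eta_z|v'-v|$. The two pointwise bounds follow.

Differentiating $\langle\partial_iG,\zeta\rangle=0$ gives $\langle\partial_iG,\partial_j\zeta\rangle=-\langle\partial_i\partial_jG,\zeta\rangle$. The Gram matrix of $G+\zeta$ is therefore exactly $H+\nabla\zeta^\top\nabla\zeta$, and
\begin{equation}\label{eq:area}
D(x)\,d\lambda_\M(x)=\Big(1+\tfrac12\tr(H^{-1}\nabla\zeta^\top\nabla\zeta)+O(\eta_z^4)\Big)dv.
\end{equation}
It follows that
\[
\lambda_\M(\varphi)-T^0_z\varphi-\lambda_\M(T^1_z\varphi)=\tfrac12\int\bar\varphi\,\tr(H^{-1}\nabla\zeta^\top\nabla\zeta)\,dv+O(\eps^d\eta_z^4).
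\]
In $\lambda_\M^{\otimes2}(T^2_z\varphi)$, replace $D\,d\lambda_\M$ by $dv$ in both variables. By \eqref{eq:area} and the pointwise bound on $T_z^2\varphi$, this costs $O(\eps^d\eta_z^4)$. Up to an error of this order, the quantity to be bounded is thus
\[
\tfrac14\Big|\int\bar\varphi(v)\,\tr\big(H^{-1}E(v/\eps)\big)\,dv\Big|,
\]
where $E$ is the matrix of Lemma~\ref{lem:kernel} for the map $\eps^{-1}\zeta(\eps\,\cdot)$, whose norm is at most $\eta_z$.

Write $H^{-1}=H_0^{-1}+O(\eta_z)$. The entries of $\bar\varphi H_0^{-1}$ are $\eps$-bumps, so the first part contributes $O(\eps^d\eta_z^2\rho^{2\beta})$, by the second bound of the lemma. The rest contributes $O(\eps^d\eta_z^3\rho^\beta)$, by the first bound. We conclude with $2\eta_z^3\rho^\beta\le\eta_z^2\rho^{2\beta}+\eta_z^4$. \qed

\subsection{Proof of Proposition~\ref{prop:mom}}\label{sec:pfmom}
Only $O(\ell^{-d})$ balls of the family lie within $C\ell$ of $\M$, and $\mu^\star(\psi^2)\lesssim\ell^d$. This settles the case $\ell\ge h$.

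Let $\ell<h$, and work on $\Omega$. By Proposition~\ref{prop:patch}(i), we have $\mu^\star(\psi)=0$ outside $\Psi'$, $|\Psi'|\lesssim\ell^{-d}$ and $\dim\mathcal V\lesssim h^{-d}$. Write $m=(\mu^\star(\psi))_{\psi\in\Psi'}$.

\textbf{A vector of $\mathcal V$ close to $m$.} For each cube $Q$ containing the centre of an element of $\Psi'$, let $P_Q$ and $W_Q$ be the Taylor polynomials of degree $\lceil\bar s\rceil-1$ of $f$ and $1/f$, at a point of $\M$ nearest to $Q$. Their coefficients are bounded, and
\begin{equation}\label{eq:taylor}
|f-P_Q|+|fW_Q-1|\lesssim a\qquad\text{within distance $Ch$ of $Q$.}
\end{equation}
For $\psi$ centred in $Q$, let $V_\psi$ be the sum of the three expressions \eqref{eq:features} with $\pi_0=P_Q$ and $\pi_1=\pi_2=W_Q$. By multilinearity, $V=(V_\psi)$ is a combination of the generators of $\mathcal V$ with bounded coefficients.

Fix $\psi$. The indices $z$ that contribute belong to a deterministic set of cardinality $O(N)$, and the balls $B_z$ have bounded overlap. Denote by $\E'$ and $\operatorname{Var}'$ the mean and variance given the first sample. The active $\chi_z$ sum to one on $\M$, so $\sum_z\lambda_\M(\varphi_z)=\mu^\star(\psi)+O(a\ell^d)$. Proposition~\ref{prop:vol} and \eqref{eq:taylor} then give
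\[
|\E'V_\psi-\mu^\star(\psi)|\lesssim a\ell^d+\eps^d\sum_z\big(\eta_z^2\rho^{2\beta}+\eta_z^4\big).
\]
The linear statistic in \eqref{eq:features} has variance $O(n^{-1}\eps^d\sum_z\eta_z^2)$. The kernel of the $U$-statistic has second moment $O(\eps^dr^{-d}\sum_z\eta_z^4)$, and its integral in either variable is $O(\sum_z\eta_z^2\one_{B_z})$. By Hoeffding's variance formula and $n^{-1}\asymp\eps^d$,
\[
\operatorname{Var}'V_\psi\lesssim\eps^{2d}\sum_z\big(\eta_z^2+\rho^{-d}\eta_z^4\big).
\]
We now integrate over the first sample, using Minkowski's inequality and the moment bound on $\eta_z$:
\[
\ell^{-d}\,\E\big[\one_\Omega\one_{\{\psi\in\Psi'\}}(V_\psi-\mu^\star(\psi))^2\big]^{1/2}\lesssim a+\eta^4+\eta N^{-1/2}+\eta^2\rho^{2\beta}+\eta^2(N\rho^d)^{-1/2}.
\]
The last two terms both equal $\eta^2N^{-\kappa}$, and $\eta^4\lesssim a$ by \eqref{eq:scales}. Therefore $\E[\one_\Omega\dist(m,\mathcal V)^2]\lesssim\ell^de(\ell)^2$.

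\textbf{The projection.} By bounded overlap, $\mu^\star((\sum c_\psi\psi)^2)\lesssim\ell^d\sum c_\psi^2$. The empirical vector of the third sample thus has mean $m$ and covariance at most $C\ell^dn^{-1}I$, given the first two samples, which determine $\mathcal V$. Hence
\[
\E\big[\one_\Omega|\hat m-m|^2\big]\lesssim\ell^de(\ell)^2+\ell^dn^{-1}h^{-d}\lesssim\ell^de(\ell)^2,
\]
by \eqref{eq:scales}. The Cauchy--Schwarz inequality and $|\Psi'|\lesssim\ell^{-d}$ finish the proof. \qed

\subsection{Proof of Proposition~\ref{prop:fine}}\label{sec:pffine}
On $\Omega$, let $q_z$ be the density of $\mu^\star$ in the parametrization $G_z+\zeta_z$. It belongs to $\Hc^{\bar s\wedge\beta}_C(U,\R)$. It is therefore uniformly within $C\eps^{\bar s\wedge\beta}\lesssim a+\eta$ of a polynomial of degree at most $L$. Also, $\mu^\star(\psi_{z,\iota})=\int\omega_1(v/\eps)(v/\eps)^\iota q_z(v)\,dv$. The Gram matrix of the monomials for the weight $\omega_1$ is fixed and invertible, so
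\[
\int_U|\hat q_z-q_z|\lesssim\eps^d(a+\eta)+\sum_\iota|\hat m(\psi_{z,\iota})-\mu^\star(\psi_{z,\iota})|.
\]
By Proposition~\ref{prop:mom} and $e(\eps)\lesssim a+\eta$, we get $\E[\one_\Omega\sum_z\int_U|\hat q_z-q_z|]\lesssim a+\eta$.

For $\varphi\in\mathcal D$, the function $\chi_z\varphi$ is $C/(\eps\eta)$-Lipschitz. Since $\mu^\star(\chi_z\varphi)=\int_U(\chi_z\varphi)(G_z+\zeta_z)\,q_z$ and $|\zeta_z|\lesssim\eps\eta_z$,
\[
|\tilde\mu(\varphi)-\mu^\star(\varphi)|\lesssim\sum_{z\text{ active}}\Big(\eps^d\,\frac{\eta_z}{\eta}+\frac1{a+\eta}\int_U|\hat q_z-q_z|\Big).
\]
The right side does not depend on $\varphi$, and its expectation on $\Omega$ is bounded. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:pfcompare}
For $\gamma>d$ we have $d_\gamma\lesssim d_d$ and $\overline R_n(\gamma)=\overline R_n(d)$, so we assume $\gamma\le d$. Put $\alpha=\gamma\wedge1$ and $\Sigma=1+\Delta(\nu)+\Delta(\mu^\star)$. Note that $R_n(\gamma)\asymp n^{-1/2}+ah^\gamma+\eps^\gamma\eta^\alpha$.

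Let $\varphi\in\Hc^\gamma_1$, let $P_{j,z}$ be its Taylor polynomial of degree $\lceil\gamma\rceil-1$ at $2^{-j}z$, and put $\varphi_j=\sum_z\chi_{j,z}P_{j,z}$.

\textbf{Scales above $\eps$.} We have $\varphi_j-\varphi_{j-1}=\sum_{z,z'}\chi_{j,z}\chi_{j-1,z'}(P_{j,z}-P_{j-1,z'})$. On $\overline B(0,K)$ this is a combination of the elements of $\Psi_j$ with coefficients $O(2^{-j\gamma})$, and the same holds for $\varphi_0$ with $j=0$. Hence
\[
|(\nu-\mu^\star)(\varphi_J)|\lesssim\Sigma\,\max_{j\le J}\ b_j\,\ell^\gamma e(\ell),\qquad\text{where }\ell=2^{-j}.
\]
We check that the maximum is $O(\overline R_n(\gamma))$.

For $j\le j_0$ the term is $b_jn^{-1/2}\ell^{\gamma-d/2}$. If $\gamma<d/2$, it is $O(ah^\gamma)$, because $b_j\le(1+j_0-j)^2$. If $\gamma>d/2$, it is $O(n^{-1/2})$, because $b_j\le(1+j)^2$. If $\gamma=d/2$, it is at most $Jn^{-1/2}$.

For $j>j_0$ there are three terms, and we use that $\eta J\lesssim1$.
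\begin{itemize}
\item We have $b_j\ell^\gamma a\lesssim ah^\gamma$, because $b_j\le(1+j-j_0)^2$.
\item If $\gamma<d/2$, then $b_j\ell^\gamma\eta(\eps/\ell)^{d/2}\lesssim\eta\eps^\gamma$, because $b_j\le(1+J-j)^2$. Otherwise this term is at most $J\eta\eps^{d/2}\lesssim n^{-1/2}$.
\item If $\gamma>\kappa d$, then $b_j\ell^\gamma\eta^2(\eps/\ell)^{\kappa d}\lesssim h^\gamma\eta^2(\eps/h)^{\kappa d}\lesssim ah^\gamma$, by \eqref{eq:scales}. Otherwise this term is at most $J\eta^2\eps^\gamma\lesssim\eta\eps^\gamma$.
\end{itemize}

\textbf{Scales below $\eps$.} The function $\phi=\varphi-\varphi_J=\sum_z\chi_z(\varphi-P_{J,z})$ is $O(\eps^\gamma)$, and its $\alpha$-H\"older seminorm is $O(\eps^{\gamma-\alpha})$. Let $\phi'$ be its mollification at scale $\eps\eta$. Then
\[
\|\phi-\phi'\|_\infty\lesssim\eps^\gamma\eta^\alpha,\qquad\|\phi'\|_\infty\lesssim\eps^\gamma,\qquad\operatorname{Lip}(\phi')\lesssim\eps^\gamma\eta^\alpha/(\eps\eta).
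\]
So $\phi'\in C\eps^\gamma(a+\eta^\alpha)\mathcal D$, and $|(\nu-\mu^\star)(\phi)|\lesssim\eps^\gamma(a+\eta^\alpha)\Sigma\lesssim R_n(\gamma)\Sigma$. \qed

\section{Proofs of the lower bounds}

\subsection{Reduction to Poisson processes}
We use the following form of Assouad's lemma.

\begin{lemma}\label{lem:assouad}
Let $\tau$ be uniform on $\{\pm1\}^I$. Let $\Lambda$ be a random measure, jointly distributed with $\tau$, whose mass lies in $[2,C]$ and whose normalization belongs to a class $\mathcal Q$. Let $P_\tau$ be the law, given $\tau$, of a Poisson process with random intensity $n\Lambda$. Suppose that, for some functions $\varphi_i$, numbers $\delta_i\ge0$ and a constant $c_1>0$:
\begin{itemize}
\item[(1)] $\operatorname{TV}(P_\tau,P_{\tau'})\le1-c_1$ whenever $\tau$ and $\tau'$ differ in one coordinate;
\item[(2)] $\|\sum_i\pm\varphi_i\|_\gamma\le C$ for all choices of signs;
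\item[(3)] $\Pp(\tau_i\Lambda(\varphi_i)<\delta_i)\le c_1/4$ for all $i$.
\end{itemize}
Then the minimax risk for $d_\gamma$ over $\mathcal Q$, with $n$ observations, is at least $c\sum_i\delta_i-2e^{-cn}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the normalization of $\Lambda$. With probability at least $1-e^{-cn}$, the process has at least $n$ points. Given $\Lambda$ and this event, $n$ of them drawn at random without replacement form an i.i.d.\ sample of $\mu$. We apply the estimator to them, and output a fixed probability measure on the complementary event. Call the result $\hat\nu$.

By (2), $d_\gamma(\hat\nu,\mu)\gtrsim\sum_i|\hat\nu(\varphi_i)-\mu(\varphi_i)|$. By (1), $\Pp(\tau_i\hat\nu(\varphi_i)\le0)\ge c_1/2$. By (3), the $i$-th term is then at least $\delta_i/C$ with probability at least $c_1/4$.
\end{proof}

Fix a smooth closed hypersurface $\M_0$ of $\R^{d+1}\subset\R^p$ whose intersection with the box $[-1,2]^d\times[-1,1]^{p-d}$ is $[-1,2]^d\times\{0\}$. Denote the first $d$ coordinates by $u$ and the next one by $w$. Functions of $(u,w)$ are extended to $\R^p$ using a fixed cutoff, supported in the box and equal to $1$ near $[0,1]^d\times\{0\}$.

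Let $g\in\Hc^{\beta+1}_C$ be supported in $[0,1]^d$, with $g$ and $\nabla g$ small. We write $\M_g$ for the manifold obtained by replacing the flat part of $\M_0$ by the graph $w=g(u)$. It satisfies the manifold condition for $K\ge K_0$. Finally, we fix a nonzero smooth $\omega:\R^d\to[0,1]$ supported in $(0,1)^d$.

\subsection{Proofs of Propositions~\ref{prop:easy} and~\ref{prop:vanish}}\label{sec:easy}

\begin{proof}[Proof of Proposition~\ref{prop:easy}(i)]
This is the classical construction. Take the orthonormal Daubechies wavelets $\psi_{jk}$, of regularity larger than $s\vee\gamma$, that are supported in $(0,1)^d$ and have $j_1\le j\le j_2$. Here $j_1$ is a large constant and $2^{j_2}\asymp n^{1/(2s+d)}$. Let
\[
\Lambda=\Big(1+cn^{-1/2}\sum_{j,k}\tau_{jk}\psi_{jk}\Big)\lambda_{\M_0}.
\]
The perturbation has $\Hc^s$ norm $O(c\sum_jn^{-1/2}2^{j(s+d/2)})=O(c)$, and we take $c$ small. Two Poisson processes with intensities $p_0,p_1$ have Hellinger affinity $\exp(-\frac12\int(\sqrt{p_0}-\sqrt{p_1})^2)$, which gives (1).

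For one level $j$, take $\varphi_{jk}=2^{-j(\gamma+d/2)}\psi_{jk}$, and take zero at the other levels. Then (2) holds, and (3) holds with $\sum\delta_{jk}\asymp n^{-1/2}2^{j(d/2-\gamma)}$. The choices $j=j_1$ and $j=j_2$ give the two rates. If $\gamma=d/2$ is not an integer, then $\Hc^\gamma=B^\gamma_{\infty,\infty}$ with equivalent norms \cite[Section 4.3]{GN}. We may then use all the levels together, which gives $n^{-1/2}\log n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}(ii)]
Cut $[0,1]^d$ into cubes of side $\eps$, and let $\omega_i$ be $\omega$ rescaled to the $i$-th cube. Take $g=\eps\eta\sum_i\tau_i\omega_i$ and $\Lambda=\lambda_{\M_g}$. The process has no point above a given cube with probability at least $c$, which gives (1).

Let $b=\eps$ if $\gamma\ge1$, and $b=\eps\eta$ otherwise. The functions $\varphi_i=b^\gamma\omega_i(u)\sin(w/b)$ satisfy (2), and $\tau_i\Lambda(\varphi_i)\gtrsim\eps^db^{\gamma-1}\eps\eta$. Summing over $i$ gives $\eps^\gamma\eta^{\gamma\wedge1}$.
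\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
Cut $[0,1]^d$ into cubes of side $\ell\asymp n^{-1/(\beta+1+d)}$. In the $i$-th cube, place two copies $\omega_i^\pm$ of $\omega$ at scale $\ell/2$, with disjoint supports. Let $g=\ell^{\beta+1}\sum_i\omega_i^{\tau_i}\ge0$. Fix a smooth $f_0\ge0$ that vanishes on the box and has $\lambda_{\M_0}(f_0)=2$, and take $\Lambda=(f_0+w)\lambda_{\M_g}$, where $w$ is cut off as above. The density is a fixed $C^\infty$ function, and it is nonnegative on $\M_g$.

The mass above each cube is $O(\ell^{d+\beta+1})=O(1/n)$, which gives (1). The functions $\varphi_i=\ell^\gamma(\omega_i^+-\omega_i^-)$ satisfy (2), and $\tau_i\Lambda(\varphi_i)\gtrsim\ell^{d+\beta+1+\gamma}$. Summing over $i$ gives $\ell^{\beta+1+\gamma}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sat}}\label{sec:sat}
Here $t(1+t)<1$, so $4\beta<d$. We keep $\eps$ and $\eta$. We now choose $\rho$ and $h$ as negative powers of $2$, and define $a$ and $N$, so that
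\[
\rho^d\asymp\eta^4,\qquad a=\eta^2\rho^{2\beta},\qquad N=(h/\eps)^d\asymp a^{-2}.
\]
Then $N\asymp n^{t(1+t)}$, so $\eps\ll h\ll1$ and $ah^\gamma\asymp n^{-(s_\star+\gamma)/(2s_\star+d)}$. Since $d>4\beta$, we also have
\begin{equation}\label{eq:small}
\rho^{d+4\beta}+\rho^{2d}+\eta^4\rho^d\lesssim a^2.
\end{equation}
For finite measures, write $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. This quantity is jointly convex, is additive over a partition of the space, and does not increase under measurable maps. Let $\Jc(x)=\sqrt{1+|x|^2}$.

\subsubsection{Two random surfaces}
Fix a smooth, compactly supported $\varrho\ge0$ on $\R^{d+1}$ such that $\varrho^4$ is a probability density.

\begin{lemma}\label{lem:mask}
Let $\xi$ have density $\varrho^4$. Let $V$ be symmetric and independent of $\xi$, with $|V|\le\delta$. Then the laws of $\xi+V$ and $\xi$ satisfy $\mathsf H^2\lesssim\delta^4$.
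\end{lemma}

\begin{proof}
We may assume $\delta\le1$ and, by convexity, $V=\pm v$ with $|v|\le\delta$. Since $|\nabla^2\varrho^4|\lesssim\varrho^2$, the two densities at $x$ differ by $O(\delta^2(\varrho(x)+\delta)^2)$. If $\varrho(x)\ge\delta$, dividing by $\varrho(x)^2$ shows that their square roots differ by $O(\delta^2)$. Otherwise both square roots are $O(\delta^2)$. The supports are bounded, and the claim follows.
\end{proof}

Fix $\beta'\in(\beta,d/4)$, and a smooth $\upsilon$ equal to $1$ on $[-1,1]^d$ and supported in $(-2,2)^d$. With independent $\xi_{k,z}$ of density $\varrho^4$, define the masking surface
\[
Z(u)=\sum_{k\ge4}\ \sum_{z\in\mathbb Z^d\cap2^k[1/4,3/4]^d}2^{-k(\beta'+1)}\,\upsilon(2^ku-z)\,\big\langle\xi_{k,z},(1,2^ku-z)\big\rangle.
\]
Cut $[1/4,3/4]^d$ into \emph{cells} $Q$ of side $\rho$, and let $\omega_Q$ be $\omega$ rescaled to $Q$. With independent uniform phases $\Theta_Q$, put for $b\in\{0,1\}$
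\[
Y_b(u)=Z(u)+\rho^{\beta+1}\sum_Q\omega_Q(u)\cos(\Theta_Q+b\,u_1/\rho).
\]
Both functions are supported in $[1/8,7/8]^d$, and they lie in $\Hc_C^{\beta+1}$ because $\beta'>\beta$.

Fix $u\in Q$. The law of $c_Q=\cos(\Theta_Q+bu_1/\rho)$ does not depend on $b$. Given $Z$ and $c_Q$,
\begin{equation}\label{eq:grad}
\eta\nabla Y_b(u)=\mathbf g\pm b\,\sqrt a\,\omega_Q(u)\sqrt{1-c_Q^2}\;\mathbf e_1,\qquad\mathbf g=\eta\nabla Z(u)+\eta\rho^{\beta+1}c_Q\nabla\omega_Q(u),
\end{equation}
with a uniform sign. So $Y_0(u)$ and $Y_1(u)$ have the same law, but the graph of $Y_1$ is steeper on average.

\subsubsection{The two surfaces are hard to distinguish}
Let $\lambda=n\eps^d\asymp1$. Given $Y_b$, let $\Pi$ be a Poisson process on $[0,1]^d$ with intensity $\lambda\Jc(\eta\nabla Y_b)$. Let $P^b$ be the law of the observation $\{(u,Y_b(u)):u\in\Pi\}$.

\begin{lemma}\label{lem:block}
We have $\mathsf H^2(P^0,P^1)\lesssim a^2$.
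\end{lemma}

\begin{proof}
All expectations in this proof refer to a reference law, under which $\Pi$ has constant intensity $\lambda$ and is independent of $(\xi,\Theta)$. The true joint law has density
\[
W_b=\exp\Big(-\lambda\int\big(\Jc(\eta\nabla Y_b)-1\big)\Big)\prod_{u\in\Pi}\Jc(\eta\nabla Y_b(u)),\qquad|\log W_b|\lesssim\eta^2(1+|\Pi|).
\]
We split the configurations into three events. On $\mathcal E_1$, each cell has at most one point. On $\mathcal E_2$, one cell has two points and the others have at most one. The event $\mathcal E_3$ is the rest.

We use Mecke's formula \cite[Chapter 4]{LP}. It states that the expected sum of a nonnegative function over the $k$-tuples of distinct points of $\Pi$ is $\lambda^k$ times the integral of its expectation, the remaining points being replaced by a copy of $\Pi$. On $\mathcal E_3$, some cell contains a triple or two cells contain a pair. Hence
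\begin{equation}\label{eq:mecke}
\E[e^{C|\Pi|}\one_{\mathcal E_2}]\lesssim\rho^d,\qquad\E[e^{C|\Pi|}\one_{\mathcal E_3}]\lesssim\rho^{2d}.
\end{equation}
By \eqref{eq:small}, the event $\mathcal E_3$ contributes $O(a^2)$ to $\mathsf H^2$.

\textbf{Isolated points.} On $\mathcal E_1$, let $\Xi$ consist of $Z$, $\Pi$, and the values $c_Q$ at the points of the occupied cells. The reference law of $\Xi$ does not depend on $b$, and the observation is the same function of $\Xi$ for both values of $b$. It suffices to compare the two densities $\E[W_b\mid\Xi]$. Up to a common factor, each is a product over the cells of
\[
\E\Big[e^{-A_Q}\prod_{u\in\Pi\cap Q}\Jc(\eta\nabla Y_b(u))\ \Big|\ \Xi\Big],\qquad A_Q=\lambda\int_Q\big(\Jc(\eta\nabla Y_b)-\Jc(\eta\nabla Z)\big).
\]
Expand $\Jc$ at $\eta\nabla Z$, where its gradient is $O(\eta)$. This gives $A_Q=A_Q'+O(\rho^da)$, where $A'_Q=O(\eta^2\rho^{d+\beta})$ changes sign when $\pi$ is added to $\Theta_Q$.

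For an empty cell, $A_Q'$ has conditional mean zero and $(A_Q')^2\lesssim\rho^da$, so the factor is $1+O(\rho^da)$. For an occupied cell, $A_Q=O(a)$ because $d\ge\beta$. Averaging over the sign in \eqref{eq:grad} then shows that the factor is $\Jc(\mathbf g)(1+O(a))$, where $\mathbf g$ is the same function of $\Xi$ for both values of $b$. There are at most $\rho^{-d}$ cells, so the ratio of the two densities is $\exp(O(a(1+|\Pi|)))$. Thus $\mathcal E_1$ contributes $O(a^2\,\E e^{C|\Pi|})=O(a^2)$.

\textbf{One close pair.} On $\mathcal E_2$, replacing the true law by the reference law costs at most $\E[(\sqrt{W_b}-1)^2\one_{\mathcal E_2}]\lesssim\eta^4\rho^d\lesssim a^2$, by \eqref{eq:mecke} and \eqref{eq:small}. It remains to compare the two observations under the reference law.

Condition on $\Pi$, and let $u,u'$ be the two points that share a cell $Q_0$. Let $\sigma$ be the minimum of $1$ and the sup-distance from $u$ to $\Pi\setminus\{u,u'\}$. We claim that the conditional laws satisfy
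\begin{equation}\label{eq:pair}
\mathsf H^2\lesssim\rho^{4\beta}\sigma^{-4\beta'}.
\end{equation}
If $\sigma<64\rho$, the right side is bounded below, and there is nothing to prove. Otherwise choose $k\ge4$ with $\sigma/32<2^{-k}\le\sigma/16$, and an index $z$ with $|2^ku-z|_\infty\le1/2$. The function $\upsilon(2^k\cdot-z)$ equals $1$ at $u$ and $u'$, and it vanishes at the other points of $\Pi$.

Condition further on all the coefficients of $Z$ except $\xi_{k,z}$, and on $c_Q$ for the other occupied cells. Their law does not depend on $b$, and they determine the heights at all the points except $u,u'$. The function $y=Y_b-Z$ is $O(\rho^{\beta+1})$ and $O(\rho^\beta)$-Lipschitz. Consider the affine function that agrees with $y$ at $u$ and $u'$ and whose gradient is parallel to $u'-u$. It can be written as
\[
x\mapsto2^{-k(\beta'+1)}\big\langle V_b,(1,2^kx-z)\big\rangle,\qquad\text{with }|V_b|\lesssim2^{k\beta'}\rho^\beta\lesssim\sigma^{-\beta'}\rho^\beta.
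\]
The vector $V_b$ depends only on $\Theta_{Q_0}$, and it changes sign when $\pi$ is added to this phase. The two remaining heights are a function of $\xi_{k,z}+V_b$, and this function does not depend on $b$. Lemma~\ref{lem:mask}, applied for $b=0$ and $b=1$, proves \eqref{eq:pair}.

For a fixed $u$, the distance from $u$ to a copy of $\Pi$ is at most $x$ with probability $O(x^d)$. Its moment of order $-4\beta'$ is therefore bounded, since $4\beta'<d$. By Mecke's formula, $\E[\sigma^{-4\beta'}\one_{\mathcal E_2}]\lesssim\rho^d$. Thus the integral of \eqref{eq:pair} over $\mathcal E_2$ is $O(\rho^{d+4\beta})=O(a^2)$.
\end{proof}

\subsubsection{Conclusion}
Cut $[0,1]^d$ into cubes of side $h$, indexed by $i$, and cut each of them into $N$ \emph{blocks} of side $\eps$. Split each cube into two halves along the first coordinate, labelled $+$ and $-$. Assign $b=1$ to the blocks in the half labelled $\tau_i$, and $b=0$ to those in the other half. On the block with corner $u_0$, put
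\[
g(u)=\eps\eta\,Y_b\big((u-u_0)/\eps\big),
\]
using independent copies of $Y_b$ for different blocks. Then $g\in\Hc^{\beta+1}_C$ and $\nabla g=O(\eta)$. We apply Lemma~\ref{lem:assouad} to $\Lambda=\lambda_{\M_g}$, whose normalization is a uniform measure.

Given $\tau$, the observations above different blocks are independent, and after rescaling they have law $P^b$. Changing $\tau_i$ affects $N$ blocks. By Lemma~\ref{lem:block}, the Hellinger affinity is at least $(1-Ca^2)^N\ge c$, which gives (1).

Let $\omega_i^\pm$ be copies of $\omega$ at scale $h/2$ in the two halves, differing by the translation $h\mathbf e_1/2$. The functions $\varphi_i=h^\gamma(\omega_i^+-\omega_i^-)$ satisfy (2).

To check (3), let $\bar\Jc_b(u)=\E\Jc(\eta\nabla Y_b(u))$, extended periodically. The function $\Jc$ is strongly convex on bounded sets, so \eqref{eq:grad} gives $\bar\Jc_1-\bar\Jc_0\ge ca\sum_Q\omega_Q^2$ on $[0,1]^d$. Since $h/(2\eps)$ is an integer that tends to infinity,
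\[
\E[\tau_i\Lambda(\varphi_i)\mid\tau]=h^\gamma\int\omega_i^+(u)\,(\bar\Jc_1-\bar\Jc_0)(u/\eps)\,du\ge2\delta,\qquad\text{with }\delta\asymp ah^{d+\gamma}.
\]
As $\Jc(\nabla g)=1+O(\eta^2)$, the $N$ independent blocks produce a conditional standard deviation
\[
O\big(\sqrt N\,h^\gamma\eps^d\eta^2\big)=O\big(\eta^2ah^{d+\gamma}\big)=o(\delta).
\]
Chebyshev's inequality gives (3) with $\delta_i=\delta$. The minimax risk is therefore at least $ch^{-d}\delta-2e^{-cn}\asymp ah^\gamma\asymp n^{-(s_\star+\gamma)/(2s_\star+d)}$. \qed

\end{document}
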